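\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{exmp*}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\QI}{QI}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\sh}{sh}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
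\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Model geometries and the distortion of commensurated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Margolis characterised the finitely generated groups having a model geometry that is not dominated by a locally finite graph: they commensurate either a non-trivial free abelian group of finite rank or a uniform semisimple lattice, and the lattice must be uniformly commensurated. We weaken this last requirement to subquadratic distortion, and show that the exponent two is optimal. The reason is a trichotomy: the distortion of a commensurated uniform semisimple lattice is linear, quadratic or exponential, and it is linear exactly when the lattice is uniformly commensurated. We also prove that uniformity can be tested on one group element at a time, and we remove finite generation from the characterisation.
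\end{abstract}
\maketitle

\section{Introduction}

A \emph{model geometry} of a finitely generated group $\Gamma$ is a proper quasi-geodesic metric space carrying a geometric action of $\Gamma$. Following Margolis \cite{Mar}, a space $X$ is \emph{dominated} by $Y$ if there is a continuous proper homomorphism $\Isom(X)\to\Isom(Y)$ with cocompact image. Cayley graphs are always model geometries, and one would like to know when a group has an essentially different one, as a surface group has in $\bbH^2$. As in \cite{Mar}, locally finite graphs are taken to be connected and to have a vertex of valence other than two.

The answer involves \emph{commensurated} subgroups, those that are commensurable to all of their conjugates. If $\Lambda\leq\Gamma$ is finitely generated and commensurated, conjugation gives a homomorphism $\Gamma\to\QI(\Lambda)$. One calls $\Lambda$ \emph{uniformly commensurated} if the image is \emph{uniform}, meaning that its elements are represented by quasi-isometries with common constants. We say an infinite group is \emph{of semisimple type} if some finite index subgroup is, modulo a finite normal subgroup, a uniform lattice in a connected centre-free semisimple Lie group without compact factors.

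\begin{thm*}[Margolis \cite{Mar}]
A finitely generated group has a model geometry not dominated by a locally finite graph if and only if it has an infinite commensurated subgroup that is either free abelian of finite rank, or of semisimple type and uniformly commensurated.
\end{thm*}

Uniformity is automatic for Mostow rigid lattices. For surface groups it is a strong restriction, since it imposes one bound on infinitely many maps. In this article we determine how far it can be relaxed, in two directions.

The first uses the \emph{distortion function}
\[\Dist_\Lambda^\Gamma(n)=\max\{|\lambda|_\Lambda : \lambda\in\Lambda,\ |\lambda|_\Gamma\leq n\}.\]
We write $f\preceq g$ if $f(n)\leq Cg(Cn+C)+Cn+C$ for some $C$, and $f\simeq g$ if $f\preceq g\preceq f$. The second replaces the whole group by its cyclic subgroups.

\begin{defn*}
The subgroup $\Lambda$ is \emph{subquadratically distorted} if $n^2\not\preceq\Dist_\Lambda^\Gamma$. It is \emph{pointwise uniformly commensurated} if, for each $g\in\Gamma$, the image of $\langle g\rangle$ in $\QI(\Lambda)$ is uniform, with constants that may depend on $g$.
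\end{defn*}

Our main result is the following.

\begin{thmAlph}\label{thm:main}
For a finitely generated group $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ has a model geometry not dominated by a locally finite graph;
\item $\Gamma$ has an infinite commensurated subgroup that is either free abelian of finite rank, or of semisimple type and subquadratically distorted;
\item $\Gamma$ has an infinite commensurated subgroup that is either free abelian of finite rank, or of semisimple type and pointwise uniformly commensurated.
\end{enumerate}
\end{thmAlph}

The bound in (2) is optimal.

\begin{exmp*}
Let $\Gamma=\pi_1(\Sigma)\rtimes\bbZ$, where $\Sigma$ is a closed orientable hyperbolic surface and $\bbZ$ acts by a Dehn twist. Then $\pi_1(\Sigma)$ is normal and quadratically distorted, yet every model geometry of $\Gamma$ is dominated by a locally finite graph. We verify this at the end of Section \ref{sec:lattices}.
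\end{exmp*}

Behind Theorem \ref{thm:main} is a complete list of the distortion functions that can occur.

\begin{thmAlph}\label{thm:tri}
Let $\Lambda$ be a commensurated subgroup of semisimple type of a finitely generated group $\Gamma$. Then $\Dist_\Lambda^\Gamma$ is equivalent to $n$, $n^2$ or $2^n$. It is equivalent to $n$ if and only if $\Lambda$ is uniformly commensurated.
\end{thmAlph}

All three occur for fibres of mapping tori, with trivial, Dehn twist and pseudo-Anosov monodromy respectively. Our remaining results need no finiteness assumption on $\Gamma$.

\begin{thmAlph}\label{thm:unif}
Let $\Lambda$ be a commensurated subgroup of semisimple type of an arbitrary group $\Gamma$. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is uniformly commensurated;
\item $\Lambda$ is subquadratically distorted in every finitely generated subgroup of $\Gamma$ containing it;
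\item $\Lambda$ is pointwise uniformly commensurated.
\end{enumerate}
\end{thmAlph}

A \emph{virtual (uniform) lattice embedding} is a homomorphism with finite kernel whose image is a (uniform) lattice. By \cite[\S2]{Mar}, condition (1) of Theorem \ref{thm:main} says that $\Gamma$ has a virtual uniform lattice embedding in a locally compact group with non-compact identity component. This formulation makes sense for any group.

\begin{thmAlph}\label{thm:general}
Let $\Gamma$ be an arbitrary discrete group.
\begin{enumerate}
\item $\Gamma$ has a virtual uniform lattice embedding in a locally compact group with non-compact identity component if and only if it has an infinite commensurated subgroup that is either free abelian of finite rank, or of semisimple type and satisfies the conditions of Theorem \ref{thm:unif}.
\item $\Gamma$ has a virtual lattice embedding in such a group if and only if it has an infinite commensurated subgroup $\Lambda$ that is either free abelian of finite rank, or admits a virtual lattice embedding that extends to $\Gamma$, with target a centre-free semisimple Lie group with finitely many components and no compact factors.
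\end{enumerate}
\end{thmAlph}

We have no distortion criterion in the second part. The obvious analogue is false: $\SL_2(\bbZ)$ is exponentially distorted in $\SL_2(\bbZ[1/2])$, although its embedding in $\SL_2(\bbR)$ extends.

\subsection*{Connection to earlier work}
For a normal surface subgroup, Theorems \ref{thm:tri} and \ref{thm:unif} can be deduced from the Nielsen--Thurston classification and the structure of subgroups of mapping class groups \cite{CB,Iva}. That theory does not apply to a commensurated subgroup, because different elements of $\Gamma$ are defined on different finite covers, and there need be no cover on which they all act.

Commensurations of surface groups were studied by Markovic--\v{S}ari\'c \cite{MS}. Lazarovich--Margolis--Mj \cite{LMM} studied commensurated hyperbolic subgroups of hyperbolic groups. Lazarovich--Krishna--Mj \cite{LKM} bounded the average distortion of commensurations of geometrically rigid residually finite hyperbolic groups, a class that excludes surface groups. Quadratic and exponential distortion also appear in work of Hruska--Nguyen on surfaces in graph manifolds \cite{HN}.

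Theorem \ref{thm:unif} uses a criterion for a group of circle homeomorphisms with at most two fixed points to be conjugate into $\PSL_2(\bbR)$. Kova\v{c}evi\'c \cite{Kov} showed that such a conjugacy need not exist in general. Bonatti--Carnevale--Triestino \cite{BCT} proved that it exists for non-elementary groups that are not locally discrete. We assume instead that the group contains a commensurated surface group.

\subsection*{Outline of article and discussion of proofs}
The main work concerns surface groups. In Section \ref{sec:currents} we introduce a Hecke operator $T$ on geodesic currents. A filling current with $T\nu\leq\nu$ yields an invariant hyperbolic structure, by the length minimisation that underlies Kerckhoff's solution of the Nielsen realisation problem \cite{Ker}.

In Section \ref{sec:subexp} we assume that lengths grow subexponentially and study the currents $\sum t^nT^n\mu$ as $t\to1$, where $\mu$ is the Liouville current. This is analogous to the construction of almost extremal norms for the joint spectral radius \cite{RS}. As in Bers' proof of Thurston's classification \cite{Ber}, degeneration forces an invariant multicurve. Section \ref{sec:twist} shows that what then remains is twisting along this multicurve, which is exactly quadratic.

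Section \ref{sec:circle} proves the fixed point criterion, and Section \ref{sec:lattices} deduces Theorems \ref{thm:main}--\ref{thm:unif}. Section \ref{sec:general} proves Theorem \ref{thm:general}; the forward implications there follow Margolis' argument.

\section{Commensurated surface groups and geodesic currents}\label{sec:currents}

In Sections \ref{sec:currents}--\ref{sec:circle}, $\Sigma$ is a closed orientable hyperbolic surface and $\Lambda=\pi_1(\Sigma)<\PSL_2(\bbR)$ is a commensurated subgroup of $\Gamma$. Until the end of Section \ref{sec:twist}, $\Gamma$ is finitely generated. The letter $C$ denotes a constant that may change from line to line.

Each $g\in\Gamma$ induces a quasi-isometry of $\Lambda$, hence a homeomorphism of $S^1=\partial\bbH^2$. This extends the action of $\Lambda$ on $S^1$ to $\Gamma$. Let $H\leq\Homeo(S^1)$ be the image of $\Gamma$; it contains $\Lambda$ as a commensurated subgroup. We say $H$ is \emph{M\"obius} if it is conjugate in $\Homeo(S^1)$ into $\PGL_2(\bbR)=\Isom(\bbH^2)$.

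A \emph{line} is a complete geodesic of $\bbH^2$, identified with its pair of endpoints. It is \emph{periodic} if it is the axis of an element of $\Lambda$. The group $H$ permutes lines, preserving both periodicity and the relation of crossing.

Let $\tau$ denote translation length. If $\phi$ is a homogeneous function on $\Lambda$, such as $\tau$, and $g\in H$, we set $\phi(g\gamma g^{-1})=\phi(g\gamma^kg^{-1})/k$ for any $k\geq 1$ with $g\gamma^kg^{-1}\in\Lambda$. The \emph{expansion}
\[E(g)=\sup_{\gamma\in\Lambda\setminus\{1\}}\frac{\tau(g\gamma g^{-1})}{\tau(\gamma)}\]
is finite, submultiplicative and $\Lambda$-bi-invariant.

Let $S_0\subseteq H$ be the image of a finite symmetric generating set of $\Gamma$ containing $1$, and put $S=\Lambda S_0\Lambda$. Then $S$ is a union of finitely many left $\Lambda$-cosets, say $d$, and of $d$ right cosets. Fix a normal subgroup $\Lambda'\vartriangleleft\Lambda$ of finite index $e$ with $s\Lambda's^{-1}\leq\Lambda$ for all $s\in S$. Put $E_n=\max_{g\in S^n}E(g)$. By submultiplicativity,
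\[\rho=\lim E_n^{1/n}=\inf E_n^{1/n}\geq1.\]

\begin{thm}\label{thm:surface}
We have $\Dist_\Lambda^\Gamma\simeq\Dist_\Lambda^H$, and exactly one of the following holds:
\begin{enumerate}
\item $E$ is bounded, $H$ is M\"obius, and the distortion is linear;
\item $E$ is unbounded, $\rho=1$, and the distortion is quadratic;
\item $\rho>1$ and the distortion is exponential.
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{sec:twist}. We begin with two general estimates.

\begin{lem}\label{lem:orbit}
Suppose $H$ acts on the vertex set of a connected graph $X$, and that $\Lambda$ acts by graph automorphisms with orbit maps that are quasi-isometric embeddings. If every element of $H$ of word length at most $n$ is $D(n)$-Lipschitz, then $\Dist_\Lambda^H\preceq nD(n)$.
\end{lem}
\begin{proof}
Write $\lambda=s_1\cdots s_n$ with $s_i\in S_0$, and put $g_i=s_1\cdots s_i$. For a fixed vertex $x$, we have $d(x,\lambda x)\leq\sum_i d(g_{i-1}x,g_{i-1}s_ix)\leq CnD(n)$.
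\end{proof}

\begin{lem}\label{lem:crude}
We have $E_n\preceq\Dist_\Lambda^\Gamma\preceq\Dist_\Lambda^H\preceq2^n$. If $H$ is M\"obius, then $E$ is bounded and $\Lambda$ is undistorted in $H$.
\end{lem}
\begin{proof}
An element of $S^n$ has a lift $g\in\Gamma$ such that $g\Lambda$ and $\Lambda$ are at Hausdorff distance at most $Cn$. Let $\gamma\in\Lambda\cap g^{-1}\Lambda g$ and $\delta=g\gamma g^{-1}$. Translate a geodesic of $\Lambda$ from $1$ to $\gamma^k$ by $g$, and replace its vertices by points $y_0,\dots,y_q\in\Lambda$ within distance $Cn$ of them. We may take $y_q=\delta^ky_0$. Hence
\[|y_0^{-1}\delta^ky_0|_\Lambda\leq\Dist_\Lambda^\Gamma(2Cn+1)\,|\gamma^k|_\Lambda.\]
Dividing by $k$ and letting $k\to\infty$ gives the first inequality. The second holds because $\Gamma\to H$ is Lipschitz and is the identity on $\Lambda$.

For the third, let $X$ be the graph whose vertices are the triples of distinct points of $S^1$, two triples being adjacent if the centres of their ideal triangles are at distance at most $1$. Quasi-isometries coarsely preserve centres, so each $s\in S_0$ is Lipschitz on $X$. Now apply Lemma \ref{lem:orbit} with $D(n)=C^n$.

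If $H$ is M\"obius, it acts isometrically on $\bbH^2$ and the restricted action of $\Lambda$ is geometric. So $\Lambda$ is undistorted. The translation length of this action is $H$-invariant and comparable to $\tau$, so $E$ is bounded.
\end{proof}

By a \emph{current} we mean a locally finite Borel measure on the space of lines that is invariant under a finite index subgroup of $\Lambda$. We use the following facts from \cite{Bon}. On each closed hyperbolic surface there is a continuous bilinear intersection form $i$ on currents, and multiples of closed geodesics are dense. A current is \emph{filling} if it has positive intersection with every non-zero current. The currents having intersection at most $C$ with a given filling current form a compact set.

We compute $i$ in any finite cover on which both currents are defined, and divide by the degree. Isomorphic finite index subgroups of $\Lambda$ have the same index, so $i$ is $H$-invariant. For a $\Lambda$-invariant current $\nu$, let $\phi_\nu(\gamma)=i(\nu,\gamma)$ be the measure of the set of lines crossing a half-open fundamental segment of the axis of $\gamma$. The Liouville current $\mu$ satisfies $\phi_\mu=\tau$.

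Define the \emph{Hecke operator} on $\Lambda$-invariant currents, and on homogeneous class functions, by
\[T\nu=\frac1d\sum_{s\Lambda\subseteq S}s\nu,\qquad (T\phi)(\gamma)=\frac1d\sum_{s\Lambda\subseteq S}\phi(s^{-1}\gamma s).\]
Then $\phi_{T\nu}=T\phi_\nu$. We need the following extension of Kerckhoff's theorem, which rests on Wolpert's convexity of length functions.

\begin{thm}[{\cite[Proposition 2.1]{HS}}]\label{thm:min}
The length of a filling current on a closed hyperbolic surface attains its minimum at a unique point of Teichm\"uller space.
\end{thm}

\begin{prop}\label{prop:fixed}
If $T\nu\leq\nu$ for some filling $\Lambda$-invariant current $\nu$, then $H$ is M\"obius. In particular, $H$ is M\"obius if $[H:\Lambda]<\infty$.
\end{prop}
\begin{proof}
The Teichm\"uller space $\cT$ of $\Lambda'$ is the set of homeomorphisms $y$ of $S^1$ conjugating $\Lambda'$ to a cocompact Fuchsian group, modulo postcomposition with $\PGL_2(\bbR)$. The length of $\nu$ at $y$ is $i(\nu,y^{-1}\mu)$. Let $y$ be the unique minimiser. The group $\Lambda$ acts on $\cT$ and preserves $\nu$, so it fixes $y$. That is, $y\Lambda y^{-1}$ is a cocompact Fuchsian group.

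Since $s\Lambda's^{-1}\leq\Lambda$, it follows that $ys\in\cT$ for every $s\in S$. Moreover,
\[\frac1d\sum_{s\Lambda\subseteq S}i(\nu,(ys)^{-1}\mu)=i(T\nu,y^{-1}\mu)\leq i(\nu,y^{-1}\mu).\]
Thus every $ys$ is a minimiser, and uniqueness gives $ysy^{-1}\in\PGL_2(\bbR)$. For the last claim, take $\nu=\sum_{g\Lambda\subseteq H}g\mu$.
\end{proof}

\section{Subexponential expansion}\label{sec:subexp}

Throughout this section we assume $\rho=1$. A \emph{multicurve} is a $\Lambda$-invariant set of pairwise non-crossing periodic lines. It projects to disjoint simple closed geodesics of $\Sigma$, so its number of $\Lambda$-orbits is bounded. We may therefore fix a maximal $H$-invariant multicurve $M$, possibly empty.

The \emph{pieces} are the closures of the components of $\bbH^2\setminus\bigcup M$, and $H$ permutes them. For a piece $P$, write $\Lambda_P$ for its stabiliser in $\Lambda$, $\Sigma_P=\Lambda_P\backslash P$, and $\partial_\infty P$ for its limit set. A periodic line is \emph{interior} if it neither belongs to $M$ nor crosses a line of $M$. An element of $\Lambda$ is interior if its axis is. A $\Lambda$-invariant set of interior lines with finitely many orbits \emph{fills} $P$ if the corresponding closed geodesics cut $\Sigma_P$ into discs and collars of boundary components.

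The goal of this section is the following.

\begin{thm}\label{thm:structure}
If $M$ is empty, then $H$ is M\"obius. Otherwise there is an $H$-invariant set $\cA$ of interior lines that has finitely many $\Lambda$-orbits and fills every piece.
\end{thm}

\subsection*{Filling and tameness}
The maximality of $M$ is used only through the next lemma.

\begin{lem}\label{lem:fill}
There is $k_0$ such that, if $c$ is an interior line in a piece $P$, then $S^{k_0}c$ fills every piece in the $H$-orbit of $P$.
\end{lem}
\begin{proof}
Let $N_k$ be the set of periodic lines crossing no line of $M\cup S^kc$. The set $M\cup S^kc$ projects to finitely many closed geodesics of $\Sigma$, and $N_k$ depends only on the isotopy class of the essential subsurface that they fill. These subsurfaces increase with $k$, and the length of a strictly increasing chain of essential subsurfaces is bounded in terms of the genus. So $N_k=N_{k+1}$ for some $k\leq k_0$. As $N_{k+1}=\bigcap_{s\in S}sN_k$ and $S$ is symmetric, $N_k$ is $H$-invariant.

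The lines of $N_k$ that cross no line of $N_k$ form an $H$-invariant multicurve containing $M$, so they are exactly the lines of $M$. Suppose $S^kc$ contains a line in a piece $P'$ but does not fill $P'$. The subsurface of $\Sigma_{P'}$ that it fills then has an essential non-peripheral boundary curve. Any closed curve not crossing $S^kc$ can be homotoped off this subsurface. So the boundary curve lifts to an interior line of $N_k$ crossing no line of $N_k$, a contradiction.

Hence the pieces filled by $S^kc$ are exactly those containing no interior line of $N_k$. This set of pieces is $H$-invariant and contains $P$.
\end{proof}

For an oriented line $m\in M$, let $\alpha_m$ be the generator of its stabiliser $\Lambda_m$ that translates in the positive direction.

\begin{lem}\label{lem:am}
There are positive powers $a_m$ of $\alpha_m$ such that $ga_mg^{-1}=a_{gm}$ for all $g\in H$ and all oriented $m\in M$.
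\end{lem}
\begin{proof}
Define $\theta(g,m)=k'/k$, where $g\alpha_m^kg^{-1}=\alpha_{gm}^{k'}$ with $k,k'>0$. This is a cocycle with values in $\bbQ_{>0}$, it is trivial on $\Lambda$, and it does not depend on the orientation of $m$. If $g$ preserves $m$, then $E(g^{n})\geq\theta(g,m)^{n}$ for all $n\in\bbZ$, so $\rho=1$ forces $\theta(g,m)=1$.

There is therefore a function $w:M\to\bbQ_{>0}$ with $w(gm)=\theta(g,m)w(m)$. It is $\Lambda$-invariant, so it takes finitely many values, and we scale it so that these are multiples of $e$. Then $a_m=\alpha_m^{w(m)}$ lies in $\Lambda'$, and $sa_ms^{-1}=a_{sm}$ for all $s\in S$.
\end{proof}

Let $K\leq\Lambda$ be the subgroup generated by all the $a_m$. It is normal in $H$.

\begin{lem}\label{lem:periph}
If non-trivial elements $\eta,\eta'\in\Lambda_P$ stabilise distinct boundary lines of $P$, then one of $\eta\eta'$ and $\eta\eta'^{-1}$ is interior.
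\end{lem}
\begin{proof}
Give the interior of $\Sigma_P$ a complete hyperbolic metric of finite area. Then $\eta$ and $\eta'$ are parabolic with distinct fixed points. Lifting both with trace $2$, the two products have traces $2\pm x$ with $x\neq0$. So one of them is hyperbolic, hence not peripheral.
\end{proof}

Choose representatives of the $\Lambda$-orbits of pieces. For each representative $P$, choose a finite set $\beta_P\subseteq\Lambda_P$ of interior elements, the $\Lambda$-translates of whose axes fill $P$. If $M\neq\emptyset$, use Lemma \ref{lem:periph} to choose also an interior element $\kappa_P\in K\cap\Lambda_P$.

Given $N\geq1$, call an interior line $c$ \emph{tame} if $a_m^Nc$ does not cross $c$ for any boundary line $m$ of its piece. Equivalently, the orthogonal projection of $c$ to each such $m$ has length at most $\tau(a_m^N)$. An interior element is tame if its axis is. We fix $N$ so large that all the elements just chosen are tame. When $M$ is empty, all non-trivial elements are tame.

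Tameness is $H$-invariant by Lemma \ref{lem:am}. The bound on projections has two consequences.
\begin{itemize}
\item[(T1)] If $c,c'$ are tame lines in $P$ and $m$ is a boundary line of $P$, then $\eta c'$ crosses $c$ for at most $C$ elements $\eta\in\Lambda_m$.
\item[(T2)] If $\gamma\in\Lambda_P$ is tame, then $\tau(\gamma)\leq C\sum_{\delta\in\beta_P}i(\gamma,\delta)$.
\end{itemize}
Indeed, crossing lines have overlapping projections, which gives (T1). For (T2), the translates of the axes of $\beta_P$ cut $P$ into polygons of bounded diameter and regions lying within bounded distance of a boundary line. A tame line meets each of these in a segment of bounded length.

Call an automorphism $f$ of $\Lambda$ \emph{$P$-admissible} if it is induced by an orientation-preserving homeomorphism of $\Sigma_P$ fixing the boundary pointwise, extended to $\Sigma$ by the identity and lifted so as to preserve $P$. It preserves each $\Lambda$-orbit of oriented lines of $M$, so $f(a_m)=a_{fm}$. Hence $f$ preserves $K$, $\Lambda_P$, tameness and intersection numbers.

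\subsection*{Almost invariant currents}
For $\frac12\leq t<1$, define
\[\nu_t=\sum_{n\geq0}t^nT^n\mu,\qquad\phi_t=\phi_{\nu_t}.\]
Since $T^n\tau\leq E_n\tau$ and $\rho=1$, the partial sums have bounded intersection with a filling curve. So $\nu_t$ is a $\Lambda$-invariant current. We have $\phi_t\geq\tau$ and
\begin{equation}\label{eq:super}
T\nu_t\leq t^{-1}\nu_t,\qquad\text{so that}\qquad\phi_t(s\gamma s^{-1})\leq2d\,\phi_t(\gamma)\quad\text{for all }s\in S.
\end{equation}

Let $d_t(x,y)$ be the $\nu_t$-measure of the set of lines crossing the segment $[x,y]\subseteq\bbH^2$. The lines through a given point form the graph of a homeomorphism of $S^1$. So does every $H$-translate of this set, and such graphs are $\mu$-null. It follows that $d_t$ is a $\Lambda$-invariant pseudometric that is continuous and additive along geodesics. Moreover, $\phi_t(\gamma)\leq d_t(x,\gamma x)$, with equality on the axis of $\gamma$.

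Fix an $H$-orbit $\cP$ of pieces. Let $r_t>0$ be the minimum of $\phi_t$ over the interior elements whose axes lie in pieces of $\cP$; it is attained because $\phi_t\geq\tau$. The next proposition is the main technical step. It is similar in spirit to Sapir's comparison theorem for simple curves \cite{Sap}, which we do not use.

\begin{prop}\label{prop:compare}
There is a constant $C$, independent of $t$, with the following property. For each representative $P\in\cP$ and each $t$, there is a $P$-admissible automorphism $f$ such that
\[C^{-1}r_t\,\tau(\gamma)\leq\phi_t(f(\gamma))\leq Cr_t\,\tau(\gamma)\]
for all tame $\gamma\in\Lambda_P$.
\end{prop}
\begin{proof}
All constants below are independent of $t$.

\textbf{Part 1: A short filling graph.}
Let $c$ be the axis of an element realising $r_t$. The set $S^{k_0}c$ has at most $d^{k_0}$ orbits under $\Lambda$. Apply the operation $\gamma\mapsto s\gamma^es^{-1}$ repeatedly and use \eqref{eq:super}. This shows that each line of $S^{k_0}c$ is the axis of an element with $\phi_t\leq(2de)^{k_0}r_t$. By Lemma \ref{lem:fill}, we obtain a graph $Z$ in the interior of $\Sigma_P$, of total $d_t$-length at most $Cr_t$, whose faces are discs and boundary collars.

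\textbf{Part 2: The upper bound.}
Repeatedly delete an edge that separates a disc face from a different face, then prune leaves and forget vertices of valence two. This gives a subgraph $Z'$ with boundedly many edges. Its complement is a single disc if $\Sigma_P$ is closed, and a collar of the boundary otherwise.

Up to orientation-preserving homeomorphisms fixing the boundary, there are finitely many such graphs in $\Sigma_P$. Fix a model of each type. In each model, every $\gamma\in\Lambda_P$ is freely homotopic to a loop traversing at most $C\tau(\gamma)$ edges. Let $f$ be induced by a homeomorphism carrying the appropriate model to $Z'$. Each edge of $Z'$ has $d_t$-length at most $Cr_t$, so the upper bound follows.

\textbf{Part 3: Bounding intersection numbers.}
We claim that for all tame $\gamma,\delta\in\Lambda_P$,
\begin{equation}\label{eq:int}
i(\gamma,\delta)\leq C\,\phi_t(\gamma)\phi_t(\delta)/r_t^2.
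\end{equation}
Let $J_\gamma$ and $J_\delta$ be half-open fundamental segments of the two axes. Then $i(\gamma,\delta)$ is the number of $\lambda\in\Lambda_P$ such that $\lambda J_\delta$ crosses $J_\gamma$. Cut $J_\gamma$ into at most $9\phi_t(\gamma)/r_t$ subsegments of $d_t$-length at most $r_t/8$, and do likewise for $J_\delta$. It suffices to show that for subsegments $U\subseteq J_\gamma$ and $V\subseteq J_\delta$, boundedly many $\lambda$ have $\lambda V$ crossing $U$.

Fix one such element $\lambda_0$ and a point $x\in U\cap\lambda_0V$. For any such $\lambda$, the element $\eta=\lambda\lambda_0^{-1}$ satisfies $\eta x\in\lambda V$, so $d_t(x,\eta x)\leq r_t/4$. Thus these elements $\eta$, and all products $\eta\eta'^{\pm1}$ of two of them, have $\phi_t\leq r_t/2$. None of them is therefore interior. If $M$ is empty, they are all trivial. Otherwise Lemma \ref{lem:periph} shows that all the $\eta$ stabilise one boundary line of $P$, and (T1) bounds their number. This proves \eqref{eq:int}.

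\textbf{Part 4: The lower bound.}
Let $\gamma\in\Lambda_P$ be tame. Using (T2), then \eqref{eq:int}, and then the upper bound for the finitely many $\delta\in\beta_P$, we get
\[\tau(\gamma)\leq C\sum_{\delta\in\beta_P}i(f(\gamma),f(\delta))\leq C\,\frac{\phi_t(f(\gamma))}{r_t}\sum_{\delta\in\beta_P}\frac{\phi_t(f(\delta))}{r_t}\leq C\,\frac{\phi_t(f(\gamma))}{r_t}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
\textbf{Case 1: $M$ is empty.}
Let $f_t$ be the automorphism given by Proposition \ref{prop:compare}, regarded as a homeomorphism of $S^1$ normalising $\Lambda$. Put $\nu'_t=r_t^{-1}f_t^{-1}\nu_t$ and $S_t=f_t^{-1}Sf_t$, and let $T_t$ be the Hecke operator of $S_t$. Then
\[C^{-1}\tau\leq\phi_{\nu'_t}\leq C\tau\qquad\text{and}\qquad T_t\nu'_t\leq t^{-1}\nu'_t.\]
Consequently $E(\sigma)\leq2dC^2$ for every $\sigma\in S_t$. Each such $\sigma$ conjugates one index $e$ subgroup of $\Lambda$ to another, and $\Lambda$ has finitely many subgroups of index $e$. Up to inner automorphisms, only finitely many isomorphisms between two given closed surface groups expand lengths by at most a given factor, because the mapping class group acts properly discontinuously on Teichm\"uller space. So $S_t$ is a union of cosets $\Lambda\sigma$ taken from a finite list that is independent of $t$.

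Choose $t_j\to1$ such that $S_{t_j}$ is a constant set $S'$, with Hecke operator $T'$, and such that $\nu'_{t_j}$ converges to a current $\nu$. Then $T'\nu\leq\nu$. Also $\phi_\nu\geq C^{-1}\tau$, so $\nu$ is filling by the density of closed geodesics. By Proposition \ref{prop:fixed}, the group $\langle S'\rangle$ is M\"obius. It is conjugate to $H$, so $H$ is M\"obius.

\textbf{Case 2: $M$ is not empty.}
It suffices to construct $\cA$ over one orbit $\cP$ of pieces at a time. Let $\cS$ be the set of tame elements of $K$ whose axes lie in pieces of $\cP$. As $K$ is normal in $H$, the group $H$ acts on $\cS$ by conjugation, with no need to pass to powers. Let $\gamma_t$ minimise $\phi_t$ on $\cS$, and define
\[u=\phi_t/\phi_t(\gamma_t)-1,\]
a non-negative function on $\cS$.

With $f$ as in Proposition \ref{prop:compare}, we have $f(\kappa_P)\in\cS$, so $\phi_t(\gamma_t)\leq Cr_t$. By the lower bound in that proposition, every element of $\cS$ with $u\leq1$ is $\Lambda$-conjugate to $f(\gamma)$ for one of the representatives $P$ and some $\gamma\in\Lambda_P$ with $\tau(\gamma)\leq C$. The number of $\Lambda$-conjugacy classes in $\cS$ with $u\leq1$ is therefore at most some $Q$ independent of $t$.

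For $\gamma\in\cS$, \eqref{eq:super} gives
\[\frac1d\sum_{s\Lambda\subseteq S}u(s^{-1}\gamma s)\leq\frac{1+u(\gamma)}{t}-1\leq2\bigl(u(\gamma)+1-t\bigr).\]
All terms on the left are non-negative. Let $B_k$ be the set of $\Lambda$-conjugacy classes of the elements $g^{-1}\gamma_tg$ with $g\in S^k$. Induction on $k$ shows that $u\leq(4d)^k(1-t)$ on $B_k$.

Now fix $t$ with $(4d)^Q(1-t)\leq1$. Then $|B_Q|\leq Q$, so $B_k=B_{k+1}$ for some $k<Q$. Hence the $H$-conjugacy class of $\gamma_t$ is a finite union of $\Lambda$-conjugacy classes. The axes of its elements fill every piece of $\cP$ by Lemma \ref{lem:fill}.
\end{proof}

\section{Twisting and quadratic distortion}\label{sec:twist}

In this section we prove Theorem \ref{thm:surface}. If $\rho>1$, then $E_n\geq\rho^n$ and Lemma \ref{lem:crude} gives case (3). If $\rho=1$ and $M$ is empty, Theorem \ref{thm:structure} and Lemma \ref{lem:crude} give case (1). So assume $\rho=1$ and $M\neq\emptyset$, and take $\cA$ from Theorem \ref{thm:structure}. By Proposition \ref{prop:fixed} and Lemma \ref{lem:crude}, it is enough to prove the following.

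\begin{prop}\label{prop:twist}
We have $\Dist_\Lambda^H\preceq n^2$. If $[H:\Lambda]=\infty$, then $E$ is unbounded and $n^2\preceq\Dist_\Lambda^\Gamma$.
\end{prop}

These statements are unaffected by passing to a subgroup of index two containing $\Lambda$, so we assume $H$ preserves the orientation of $S^1$. A \emph{flag} is an ordered pair of crossing oriented lines of $\cA$. Every flag lies in a piece, and $\Lambda$ acts freely on the flags with finitely many orbits.

\begin{lem}\label{lem:flag}
If $g\in H$ fixes a flag in $P$, then it fixes $\partial_\infty P$ pointwise. Hence the stabiliser of $P$ in $H$ acts on $\partial_\infty P$ through a group containing $\Lambda_P$ with finite index.
\end{lem}
\begin{proof}
Let $g$ fix the flag $(c,c')$. The lines of $\cA$ crossing $c$ form finitely many orbits under the stabiliser of $c$ in $\Lambda$. They have distinct endpoints to the left of $c$, and these endpoints order them like $\bbZ$. As $g$ preserves this order and fixes $c'$, it fixes all of these lines together with their orientations. Since $\cA$ fills $P$, the union of its lines in $P$ is connected. So $g$ fixes every line of $\cA$ in $P$, and their endpoints are dense in $\partial_\infty P$.

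The group induced on $\partial_\infty P$ thus acts freely on the flags in $P$. These form finitely many $\Lambda_P$-orbits, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
\textbf{Part 1: Finding a twist.}
Suppose $[H:\Lambda]=\infty$. Then some non-trivial $g\in H$ fixes a flag, hence fixes the limit set of a piece pointwise. The limit sets of pieces have dense union in $S^1$. So there are pieces $P,P'$, adjacent along a line $m$, such that $g$ is trivial on $\partial_\infty P$ but not on $\partial_\infty P'$.

The element $g$ preserves $P'$. It has infinite order on $\partial_\infty P'$, because all periodic points of an orientation-preserving circle homeomorphism with a fixed point are fixed. By Lemma \ref{lem:flag}, after replacing $g$ by a power, it acts on $\partial_\infty P'$ as a non-trivial element $a\in\Lambda_m$.

\textbf{Part 2: The lower bound.}
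Lift $g$ to $\Gamma$. If $\lambda\in\Lambda_P\cap g^{-1}\Lambda g$, then $g\lambda g^{-1}$ is an element of $\Lambda$ that agrees with $\lambda$ on $\partial_\infty P$, so it equals $\lambda$. Thus $g$ centralises a finite index subgroup of $\Lambda_P$. Replacing $g$ and $a$ by $g^k$ and $a^k$, we may assume that they commute. Then $h=a^{-1}g$ commutes with $a$ and is trivial on $\partial_\infty P'$, so it centralises a finite index subgroup of $\Lambda_{P'}$.

Choose interior elements $b\in\Lambda_P$ and $b'\in\Lambda_{P'}$ commuting with $g$ and $h$ respectively. Since $g^n=a^nh^n$,
\[g^n(bb')g^{-n}=ba^nb'a^{-n}.\]
Diagonalise $a$. Neither $b$ nor $b'$ fixes an endpoint of $m$, so their off-diagonal entries are non-zero. The trace of $ba^nb'a^{-n}$ therefore grows exponentially, and $\tau(ba^nb'a^{-n})\geq n/C$ for large $n$. In particular $E$ is unbounded. The element $g^n(bb')^ng^{-n}\in\Lambda$ has length at most $Cn$ in $\Gamma$ and at least $n^2/C$ in $\Lambda$.

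\textbf{Part 3: The upper bound.}
We construct a graph to which Lemma \ref{lem:orbit} applies. By Lemma \ref{lem:flag}, the $H$-orbit of a pair of flags in a common piece is a finite union of $\Lambda$-orbits. The same holds for a pair consisting of a flag and a boundary line of its piece. We can therefore choose two $H$-invariant relations, each with finitely many $\Lambda$-orbits:
\begin{itemize}
\item a set of \emph{inner edges}, each joining two flags in a common piece, that makes the flags of every piece into a connected graph;
\item a relation ``$x$ is \emph{attached} to $m$'' between flags and boundary lines of their pieces, such that every $m\in M$ has attached flags on both sides.
\end{itemize}

A \emph{bridge} is a triple $z=(x,x',m)$, where $m\in M$ is oriented and $x,x'$ are attached to it on the left and right respectively. Project the crossing points of $x$ and $x'$ to $m$. Let $\sh(z)$ be the signed distance from the first projection to the second, divided by $\tau(a_m)$. This \emph{shear} is $\Lambda$-invariant, and replacing $x'$ by $a_mx'$ increases it by $1$.

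For $s\in H$, the function $z\mapsto\sh(sz)-\sh(z)$ is invariant under $\Lambda\cap s^{-1}\Lambda s$. As $sa_ms^{-1}=a_{sm}$, it is also unchanged on replacing $x'$ by $a_mx'$. There are finitely many bridges modulo these two operations, so the function is bounded. Applying this to a finite generating set gives
\[|\sh(gz)|\leq|\sh(z)|+C|g|_H.\]

Let $X$ be the graph whose vertices are the flags, with the inner edges and with an edge $xx'$ for each bridge satisfying $|\sh(x,x',m)|\leq1$. It is connected, and $\Lambda$ acts on it geometrically. For any bridge, moving $x'$ by a power of $a_m$ shows that
\[d_X(x,x')\leq C(1+|\sh(x,x',m)|).\]
Since $H$ preserves inner edges, each $g\in H$ is $C(1+|g|_H)$-Lipschitz on $X$. Lemma \ref{lem:orbit} gives $\Dist_\Lambda^H\preceq n^2$.
\end{proof}

\section{Fixed points on the circle}\label{sec:circle}

We now drop the assumption of finite generation.

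\begin{thm}\label{thm:circle}
Let $H\leq\Homeo(S^1)$ contain $\Lambda$ as a commensurated subgroup. The following are equivalent:
\begin{enumerate}
\item $H$ is M\"obius;
\item every finitely generated subgroup of $H$ containing $\Lambda$ is M\"obius;
\item every non-trivial orientation-preserving element of $H$ has at most two fixed points.
\end{enumerate}
\end{thm}

We will use the following theorem of Trofimov.

\begin{thm}[\cite{Tro}]\label{thm:trofimov}
A connected locally finite vertex-transitive graph of polynomial growth has an automorphism-invariant partition into finite blocks, such that the group induced on the set of blocks has finite point stabilisers.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
The implication (1)$\implies$(3) is clear.

(2)$\implies$(1): Suppose $\Lambda$ has finite index in every finitely generated subgroup containing it. These indices are bounded, because the covolumes of lattices in $\PGL_2(\bbR)$ are bounded below. So $H$ is itself finitely generated and we are done.

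Otherwise there are a finitely generated $H_1\geq\Lambda$ and a homeomorphism $y$ such that $yH_1y^{-1}\leq\PGL_2(\bbR)$ is not discrete. This group contains a lattice, so its closure contains $\PSL_2(\bbR)$. If $y'$ conjugates a larger finitely generated subgroup into $\PGL_2(\bbR)$, then taking closures shows that $y'y^{-1}$ normalises $\PSL_2(\bbR)$. Hence $y'y^{-1}\in\PGL_2(\bbR)$. It follows that $y$ conjugates all of $H$ into $\PGL_2(\bbR)$.

(3)$\implies$(2): We may assume $H$ is finitely generated. By Theorem \ref{thm:surface}, it suffices to show that $E$ is bounded, and for this we may assume $H$ preserves orientation. Suppose $E$ is unbounded.

\textbf{Part 1: Two non-crossing orbits of lines.}
Given $R>1$, there are $g\in H$ and $\gamma\in\Lambda\cap g^{-1}\Lambda g$ with $\tau(\gamma)\geq R$ and $\tau(g\gamma g^{-1})\leq\tau(\gamma)/R^2$. A fundamental segment of the axis of $\gamma$ contains at least $\tau(\gamma)/2R$ disjoint half-open segments of length $R$. Each of these is the orthogonal projection of two arcs $I,I'\subseteq S^1$, one on each side of the axis.

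The resulting boxes $I\times I'$ and their $\langle\gamma\rangle$-translates are disjoint sets of lines crossing the axis. The images of the boxes under $g$ therefore have total $\mu$-measure at most $\tau(g\gamma g^{-1})$. So one of them satisfies $\mu(gI\times gI')\leq2/R$.

The two arcs complementary to $I\cup I'$ bound half-planes at distance $R$. The arcs $gI$ and $gI'$ also bound half-planes whose distance tends to infinity with $R$. Multiply $g$ on both sides by elements of $\Lambda$, moving $I$ and $I'$ accordingly, and pass to a sequence $R\to\infty$. We may then assume that the complementary arcs shrink to the two endpoints of a line $c$, and that $gI$ and $gI'$ shrink to the two endpoints of a line $c'$.

Suppose $hc'$ crosses $c$ for some $h\in H$. For large $R$, the element $(hg)^2$ maps each of the closed arcs $\overline I$ and $\overline{I'}$ into its own interior, and its inverse maps each complementary arc into itself. It is then non-trivial and has at least four fixed points, contrary to (3). So no line of $Hc$ crosses a line of $Hc'$.

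\textbf{Part 2: An invariant lamination.}
Let $N$ be the set of lines crossing no line of $Hc$, and let $B$ be the set of lines of $N$ crossing no line of $N$. Then $B$ is closed and $H$-invariant, and its lines do not cross. We show it is non-empty.

Let $W\subseteq Hc$ consist of the lines joined to $c$ by a chain of crossings in $Hc$. All of $W$ lies on one side of $c'$, so the closed convex hull of $W$ has a boundary line $b$. A line crossing $b$ separates the endpoints of $W$. As $W$ is connected by crossings, such a line crosses a line of $W$. It therefore does not lie in $N$. Nor does it lie in $Hc$, for then it would belong to $W$, whose lines do not cross $b$. Hence $b\in B$.

Thus $B$ projects to a non-empty geodesic lamination of $\Sigma$. Its boundary leaves, those isolated from at least one side, form a non-empty $H$-invariant set with finitely many $\Lambda$-orbits \cite[Chapter 4]{CB}.

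\textbf{Part 3: Reduction to mapping classes.}
Let $A\leq H$ be the stabiliser of an oriented boundary leaf. By (3), $A$ acts freely on an open arc, so it is abelian by H\"older's theorem. By Part 2, $A$ has finitely many orbits on $H/\Lambda$.

Join $g\Lambda$ to $gs\Lambda$ for $s\in S$. This makes $H/\Lambda$ a connected locally finite graph on which $H$ acts transitively. On any one of its orbits, $A$ acts through a free action of an abelian quotient. By the Milnor--Schwarz lemma, this quotient is finitely generated and quasi-isometric to the graph. So the graph has polynomial growth.

By Theorem \ref{thm:trofimov}, the kernel of the action of $H$ on the blocks is commensurable to $\Lambda$. Passing to a characteristic subgroup of this kernel gives a finite index subgroup $\Lambda_1\leq\Lambda$ that is normal in $H$. Then $H/\Lambda_1$ embeds in the mapping class group of $\Lambda_1\backslash\bbH^2$. It is infinite, as $E$ is unbounded. Mapping class groups are virtually torsion-free, so it contains an element of infinite order.

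By the Nielsen--Thurston classification \cite{CB}, a power of this element either is the identity on an essential subsurface with non-abelian fundamental group, or preserves a minimal lamination without closed leaves together with each of its finitely many complementary spikes. In both cases, some lift of this power fixes three points of $S^1$. The lift is a non-trivial element of $H$, contrary to (3).
\end{proof}

\section{Semisimple lattices and model geometries}\label{sec:lattices}

Let $\Lambda$ be a commensurated subgroup of semisimple type of a group $\Gamma$. We use the following result of Margolis.

\begin{prop}[{\cite[Lemma 3.9 and Proposition 3.10]{Mar}}]\label{prop:margolis}
Suppose $\Lambda$ has a virtual uniform lattice embedding in a connected centre-free semisimple Lie group. Then $\Lambda$ is uniformly commensurated if and only if some homomorphism $\Gamma\to L$ restricts to a virtual uniform lattice embedding of $\Lambda$, where $L$ is a centre-free semisimple Lie group with finitely many components and no compact factors.
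\end{prop}

The class of the distortion function and uniform commensuration are unchanged on replacing $\Lambda$ by a finite index subgroup, or $\Gamma$ by a finite index subgroup containing $\Lambda$. Conditions (2) and (3) of Theorem \ref{thm:unif} are inherited under these replacements. We make them freely.

\begin{lem}\label{lem:reduce}
After such replacements, there is a finite normal subgroup $F\vartriangleleft\Lambda$ with $\Lambda/F=\Delta_0\times\Delta_1\times\dots\times\Delta_k$, such that:
\begin{enumerate}
\item $\Delta_0$ is a uniform lattice in a possibly trivial connected centre-free semisimple Lie group $L_0$ without compact factors, and the projection $\Lambda\to\Delta_0$ extends to a homomorphism $\Gamma\to\Aut(L_0)$;
\item for $i\geq1$, $\Delta_i$ is a closed orientable hyperbolic surface group, and a finite index subgroup of it lifts isomorphically to a subgroup $\Lambda_i\leq\Lambda$ that is commensurated in $\Gamma$;
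\item the resulting action of $\Gamma$ on $\partial\Lambda_i=\partial\Delta_i$ extends the projection $\Lambda\to\Delta_i$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\Lambda/F$ is torsion-free and is a product of irreducible lattices \cite[Chapter V]{Rag}. Then $F$ is the set of torsion elements of $\Lambda$, so commensurations of $\Lambda$ descend to $\Lambda/F$.

Suppose a finite index subgroup of $\Lambda/F$ splits as a direct product. By Borel density, the Zariski closures of the two factors give a splitting of the ambient Lie group. So each factor is commensurable to a product of irreducible factors. Commensurations therefore permute the irreducible factors up to commensurability, and we may assume that $\Gamma$ preserves each of them.

Let $\Delta_1,\dots,\Delta_k$ be the factors that are lattices in $\PSL_2(\bbR)$, and let $\Delta_0$ be the product of the others. By Mostow rigidity \cite{Mos}, every commensuration of $\Delta_0$ extends uniquely to an automorphism of $L_0$. This gives (1).

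For $i\geq1$, the preimage of $\Delta_i$ in $\Lambda$ is commensurated in $\Gamma$. The centraliser of $F$ in this preimage has finite index and is a finite central extension of a surface group. Such an extension splits over a suitable finite cover, which gives (2). Finally, (3) holds because the other factors centralise $\Delta_i$.
\end{proof}

For $i\geq1$, let $H_i$ be the image of $\Gamma$ in $\Homeo(\partial\Delta_i)$.

\begin{proof}[Proof of Theorem \ref{thm:unif}]
Clearly (1) implies (3). If (1) holds, Proposition \ref{prop:margolis} gives an isometric action of $\Gamma$ on a symmetric space on which $\Lambda$ acts geometrically. So $\Lambda$ is undistorted in every finitely generated subgroup containing it, and (2) holds.

Conversely, suppose every $H_i$ is M\"obius. Then we obtain a homomorphism $\Gamma\to\Aut(L_0)\times\PGL_2(\bbR)^k$ restricting to a virtual uniform lattice embedding of $\Lambda$, and (1) follows from Proposition \ref{prop:margolis}. It remains to show that each of (2) and (3) forces $H_i$ to be M\"obius.

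Assume (2). The subgroup $\Lambda_i$ is undistorted in $\Lambda$, so it is subquadratically distorted in every finitely generated subgroup of $\Gamma$ containing $\Lambda$. The image in $H_i$ of any such subgroup is M\"obius by Theorem \ref{thm:surface}. So $H_i$ is M\"obius by Theorem \ref{thm:circle}.

Assume (3), and let $g\in\Gamma$. Its powers are represented by uniform quasi-isometries of the symmetric space of $\Lambda/F$. By Kleiner--Leeb \cite[Theorem 1.1.2]{KL}, a quasi-isometry of a product of irreducible symmetric spaces of non-compact type is, up to permuting factors, boundedly close to a product of quasi-isometries, with constants depending only on its own. Thus the powers of $g$ induce uniform quasi-isometries of the $i$th hyperbolic plane.

If $g$ fixes three points of $\partial\Delta_i$, these quasi-isometries move the centre of the triple a bounded distance. So the powers of $g$ are equicontinuous on $\partial\Delta_i$. If $g$ also preserves orientation, it must then act trivially. Theorem \ref{thm:circle} now shows that $H_i$ is M\"obius.
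\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
By Theorem \ref{thm:surface}, for each $i\geq1$ there is $f_i\in\{n,n^2,2^n\}$ with
\[\Dist_{\Lambda_i}^\Gamma\simeq\Dist_{\Delta_i}^{H_i}\simeq f_i.\]
Let $f$ be the fastest growing of $n,f_1,\dots,f_k$. Each $\Lambda_i$ is undistorted in $\Lambda$, so $f\preceq\Dist_\Lambda^\Gamma$.

Conversely, let $\lambda\in\Lambda$ have length at most $n$ in $\Gamma$, and let $(\lambda_0,\dots,\lambda_k)$ be its image in $\Lambda/F$. For $i\geq1$, the element $\lambda_i$ is the image of $\lambda$ in $H_i$, so $|\lambda_i|_{\Delta_i}\leq\Dist_{\Delta_i}^{H_i}(Cn)$. The isometric action of $\Gamma$ on the symmetric space of $L_0$ gives $|\lambda_0|_{\Delta_0}\leq Cn$. Hence $\Dist_\Lambda^\Gamma\simeq f$. The last assertion follows from Theorem \ref{thm:unif} and the first paragraph of its proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
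By Theorems \ref{thm:tri} and \ref{thm:unif}, each of (2) and (3) is equivalent to the condition in Margolis' theorem.
\end{proof}

We finish by verifying the example in the introduction. Let $\Gamma=\Lambda\rtimes\bbZ$ be the fundamental group of the mapping torus of a Dehn twist. Here $E_n$ grows linearly, so $\Lambda$ is quadratically distorted by Theorem \ref{thm:surface}.

Suppose $\Gamma$ has a model geometry not dominated by a locally finite graph. By the classification in cohomological dimension three in \cite{Mar}, either $\Gamma$ has a commensurated subgroup $A$ isomorphic to $\bbZ$ or $\bbZ^2$, or it acts geometrically on $\bbH^3$, $\mathbb{E}^3$, $\mathrm{Sol}$ or $\bbH^2\times Y$ with $Y$ an infinite-ended locally finite tree. The first three spaces are excluded because $\Gamma$ contains both $\bbZ^2$ and a non-abelian free group. The fourth is excluded because $H^3(\Gamma;\bbZ\Gamma)\cong\bbZ$, whereas $H_c^3(\bbH^2\times Y)$ has infinite rank.

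If $A$ exists, then $A\cap\Lambda$ is a commensurated abelian subgroup of $\Lambda$, so it is trivial. Thus $A$ injects into $\Gamma/\Lambda$, and each element of $\Lambda$ centralises a finite index subgroup of $A$. As $\Lambda$ is finitely generated, a non-trivial element of $A$ centralises $\Lambda$. This is impossible, since no non-trivial power of a Dehn twist is inner.

\section{Lattice embeddings of arbitrary groups}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We prove both parts together.

$\implies$: We follow the proof of \cite[Proposition 4.12]{Mar}, using only results that do not assume finite generation. Let $\pi:\Gamma\to G$ be a virtual (uniform) lattice embedding with $G^\circ$ non-compact. After dividing by a compact normal subgroup, $G^\circ$ is a Lie group with no non-trivial compact normal subgroup, and $G$ has an open subgroup $G^\circ\times U$ with $U$ compact. Moreover, $Z\times U$ is commensurated in $G$ for every topologically characteristic subgroup $Z\leq G^\circ$ \cite[Lemma 4.2 and Proposition 4.4]{Mar}. The commensurated subgroup $\Lambda=\pi^{-1}(G^\circ\times U)$ projects to a (uniform) lattice in $G^\circ$ with finite kernel \cite[Lemmas 4.6 and 4.7]{Mar}.

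If $G^\circ$ is semisimple, it is centre-free, and conjugation gives a homomorphism $\Gamma\to\Aut(G^\circ)$ restricting to a virtual (uniform) lattice embedding of $\Lambda$. In the uniform case, $\Lambda$ is of semisimple type and is uniformly commensurated by Proposition \ref{prop:margolis}.

Otherwise, let $Z\cong\bbR^n$ be the last non-trivial term of the lower central series of the nilradical of $G^\circ$. Every lattice of $G^\circ$ meets $Z$ in a lattice \cite[Lemma 4.8]{Mar}. So the commensurated subgroup $\pi^{-1}(Z\times U)$ is finite-by-$\bbZ^n$, and it has a finite index subgroup isomorphic to $\bbZ^n$.

$\impliedby$: Suppose first that $\psi:\Gamma\to L$ restricts to a virtual (uniform) lattice embedding of the infinite commensurated subgroup $\Lambda$, with $L$ as in the statement. By Proposition \ref{prop:margolis}, this covers the semisimple case of both parts. We use the standard diagonal embedding; compare \cite{BFS}.

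Let $Q$ be the closure of the image of $\Gamma$ in the symmetric group of $\Gamma/\Lambda$. It is locally compact, and it has a compact open subgroup $U$ whose preimage in $\Gamma$ is $\Lambda$. Under the diagonal map $\Gamma\to L\times Q$, the preimage of the open subgroup $L\times U$ is $\Lambda$, which maps to a (uniform) lattice in $L\times U$ with finite kernel. As $\Gamma$ has dense image in $Q$, it meets every coset of $L\times U$. So the diagonal map is a virtual (uniform) lattice embedding.

Now suppose $\Lambda\cong\bbZ^n$ with $n\geq1$. Let $\iota:\Lambda\to V=\Lambda\otimes\bbR$ be the inclusion. Conjugation gives a linear action of $\Gamma$ on $V$ in which $\Lambda$ acts trivially. Form the abstract group $G_0=V\rtimes\Gamma$ and define $j:\Lambda\to G_0$ by $j(\lambda)=(-\iota(\lambda),\lambda)$. This is an injective homomorphism whose image centralises $V$, and
\[g\,j(\lambda)\,g^{-1}=j(g\lambda g^{-1})\qquad\text{for }g\in\Gamma,\ \lambda\in\Lambda\cap g^{-1}\Lambda g.\]

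Consider the sets $Wj(\Lambda_1)$, where $W$ is a neighbourhood of $0$ in $V$ and $\Lambda_1\leq\Lambda$ has finite index. By the displayed identity, they form a basis of identity neighbourhoods for a Hausdorff group topology on $G_0$, in which $V\times j(\Lambda)$ is open. This topology is locally precompact, so the completion $G$ of $G_0$ is a locally compact group \cite{Wei}.

The closure of $V\times j(\Lambda)$ in $G$ is an open subgroup $V\times\widehat{\bbZ}^n$. It meets $\Gamma$ in $\Lambda$, which is embedded diagonally and so is a uniform lattice in it. Since $G_0=\Gamma V$ is dense in $G$, the group $\Gamma$ meets every coset of this open subgroup. Hence $\Gamma$ is a uniform lattice in $G$, and $G^\circ=V$ is non-compact.
\end{proof}

\begin{thebibliography}{LMM}
\bibitem[BFS]{BFS} U.~Bader, A.~Furman and R.~Sauer, \emph{Lattice envelopes}, Duke Math. J. \textbf{169} (2020), 213--278.
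\bibitem[Ber]{Ber} L.~Bers, \emph{An extremal problem for quasiconformal mappings and a theorem by Thurston}, Acta Math. \textbf{141} (1978), 73--98.
\bibitem[Bon]{Bon} F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.
\bibitem[BCT]{BCT} C.~Bonatti, J.~Carnevale and M.~Triestino, \emph{Non-locally discrete actions on the circle with at most $N$ fixed points}, arXiv:2306.11517.
\bibitem[CB]{CB} A.~Casson and S.~Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge University Press, 1988.
\bibitem[HS]{HS} S.~Hensel and J.~Sapir, \emph{A projection from filling currents to Teichm\"uller space}, Proc. Amer. Math. Soc. \textbf{151} (2023); arXiv:2109.14768.
\bibitem[HN]{HN} G.~C.~Hruska and H.~T.~Nguyen, \emph{Distortion of surfaces in graph manifolds}, Algebr. Geom. Topol. \textbf{19} (2019), 363--395.
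\bibitem[Iva]{Iva} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, American Mathematical Society, 1992.
\bibitem[Ker]{Ker} S.~Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983), 235--265.
\bibitem[KL]{KL} B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997), 115--197.
\bibitem[Kov]{Kov} N.~Kova\v{c}evi\'c, \emph{Examples of M\"obius-like groups which are not M\"obius groups}, Trans. Amer. Math. Soc. \textbf{351} (1999), 4823--4835.
\bibitem[LKM]{LKM} N.~Lazarovich, S.~Krishna M S and M.~Mj, \emph{Average distortion of commensurators of hyperbolic groups}, arXiv:2606.27085.
\bibitem[LMM]{LMM} N.~Lazarovich, A.~Margolis and M.~Mj, \emph{Commensurated hyperbolic subgroups}, arXiv:2309.13644.
\bibitem[Mar]{Mar} A.~Margolis, \emph{Model geometries of finitely generated groups}, arXiv:2207.10509.
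\bibitem[M\v{S}]{MS} V.~Markovic and D.~\v{S}ari\'c, \emph{Teichm\"uller mapping class group of the universal hyperbolic solenoid}, Trans. Amer. Math. Soc. \textbf{358} (2006), 2637--2650.
\bibitem[Mos]{Mos} G.~D.~Mostow, \emph{Strong rigidity of locally symmetric spaces}, Princeton University Press, 1973.
\bibitem[Rag]{Rag} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem[RS]{RS} G.-C.~Rota and G.~Strang, \emph{A note on the joint spectral radius}, Indag. Math. \textbf{22} (1960), 379--381.
\bibitem[Sap]{Sap} J.~Sapir, \emph{A length comparison theorem for geodesic currents}, arXiv:2210.00925.
\bibitem[Tro]{Tro} V.~I.~Trofimov, \emph{Graphs with polynomial growth}, Math. USSR-Sb. \textbf{51} (1985), 405--417.
\bibitem[Wei]{Wei} A.~Weil, \emph{Sur les espaces \`a structure uniforme et sur la topologie g\'en\'erale}, Hermann, 1937.
\end{thebibliography}
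\end{document}
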